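\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short solution of the Dirichlet problem in Lipschitz domains\\
for higher order elliptic systems with coefficients close to VMO
\thanks{{\it Math Subject Classification.} 35J58, 35J40, 42B37, 46E35.
{\it Key words}: higher order elliptic systems, Lipschitz domains, Besov
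spaces, weighted Sobolev spaces, mean oscillation, reverse H\"older
inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maz'ya, Mitrea and Shaposhnikova on
the Dirichlet problem, with data in Besov spaces, for strongly elliptic
systems of order $2m$ in Lipschitz domains. It rests on one estimate for the
mean oscillation of $\nabla^m u$, valid up to the boundary, and needs no
Green matrices, singular integrals or flattening of the equation. The proof
also enlarges the range of the theorem: for data with smoothness $m-1+s$ and
integrability $p$, it suffices that the coefficients and the unit normal lie
within $c\min\{s,1-s,1/p,1-1/p\}$ of VMO.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

How rough may the coefficients of an elliptic system and the boundary of a
domain be, if the Dirichlet problem is to be solvable for data in a given
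Besov space? Maz'ya, Mitrea and Shaposhnikova \cite{MMS} answered this
question for systems of arbitrary order by an explicit bound on local mean
oscillations. The purpose of this paper is {\it to prove their theorem by
energy estimates and a covering argument, and under a weaker bound}. We begin
with the notation.

Fix integers $n\geq2$ and $m,l\geq1$. Let $\Omega\subset\RR^n$ be a bounded
Lipschitz domain with Lipschitz constant $\leq M$, outward unit normal $\nu$
and surface measure $\sigma$, and put $\rho(X):=\dist(X,\dO)$. For a
$\CC^l$-valued function $u$ we write $\nabla^ku:=(\partial^\alpha
u)_{|\alpha|=k}$. Let $A=(A_{\alpha\beta})_{|\alpha|=|\beta|=m}$ be a family
of measurable, complex $l\times l$ matrix functions, acting on arrays by
$(A\xi)_\alpha:=\sum_\beta A_{\alpha\beta}\xi_\beta$, and set
\[
\LL(u,v):=\int_\Omega\langle A\nabla^mu,\nabla^mv\rangle\,dX.
\]
We assume that, for some $\kappa>0$,
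\begin{equation}\label{ell}
\sum_{\alpha,\beta}\|A_{\alpha\beta}\|_{L_\infty(\Omega)}\leq\kappa^{-1},
\qquad
\Re\,\LL(v,v)\geq\kappa\|\nabla^mv\|_{L_2(\Omega)}^2
\quad\text{for }v\in C_0^\infty(\Omega).
\end{equation}
Throughout,
\[
1<p<\infty,\qquad p':=p/(p-1),\qquad 0<s<1,\qquad a:=1-s-1/p.
\]
Solutions are taken from the space $W^{m,a}_p(\Omega)$ with the norm
$\sum_{k\leq m}\|\rho^a\nabla^ku\|_{L_p(\Omega)}$. Since $\rho^{-a}\in
L_{p'}(\Omega)$, this space embeds into $W^m_1(\Omega)$. The traces
$\Tr\partial^\alpha u$, $|\alpha|\leq m-1$, therefore exist in $L_1(\dO)$,
and so do the normal derivatives
\[
\frac{\partial^ku}{\partial\nu^k}:=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,
\nu^\alpha\Tr\partial^\alpha u,\qquad0\leq k\leq m-1.
\]
The Besov space $B^s_p(\dO)$ has the norm
\[
\|f\|_{L_p(\dO)}+\Bigl(\int_{\dO}\int_{\dO}
\frac{|f(Y)-f(Z)|^p}{|Y-Z|^{n-1+sp}}\,d\sigma_Yd\sigma_Z\Bigr)^{1/p}.
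\]
As in \cite[\S1.1]{MMS}, $\dot B^{m-1+s}_p(\dO)$ is the closure in
$B^s_p(\dO)$ of the set of arrays $(\partial^\alpha V|_{\dO})_{|\alpha|\leq
m-1}$ with $V\in C_0^\infty(\RR^n)$. Given $\dot f=(f_\alpha)$ in this space
and an array $F=(F_\alpha)_{|\alpha|=m}$, we consider the problem
\begin{equation}\label{DP}
\left\{
\begin{array}{ll}
\displaystyle\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha\beta}
\partial^\beta u)=\sum_{|\alpha|=m}\partial^\alpha F_\alpha
&\text{in }\Omega,\\[18pt]
\displaystyle\frac{\partial^ku}{\partial\nu^k}
=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\nu^\alpha f_\alpha
&\text{on }\dO,\quad0\leq k\leq m-1.
\end{array}\right.
\end{equation}
The equation means that
\begin{equation}\label{weak}
\LL(u,\varphi)=\int_\Omega\langle F,\nabla^m\varphi\rangle\,dX
\quad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
Finally, let $\Omega(X,r):=\Omega\cap B(X,r)$ and $\Delta(X,r):=\dO\cap
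B(X,r)$. With $\fint$ denoting the mean value, put
\begin{equation}\label{star}
\begin{split}
\{A\}_*&:=\limsup_{r\to0}\,\sup_{X\in\overline\Omega}\,
\fint_{\Omega(X,r)}\fint_{\Omega(X,r)}|A(Y)-A(Z)|\,dYdZ,\\
\{\nu\}_*&:=\limsup_{r\to0}\,\sup_{X\in\dO}\,
\fint_{\Delta(X,r)}\fint_{\Delta(X,r)}|\nu(Y)-\nu(Z)|\,d\sigma_Yd\sigma_Z.
\end{split}
\end{equation}

\begin{theorem}\label{main}
There is $c>0$, depending only on $n,m,l,M$ and $\kappa$, such that the
following holds. Suppose that \eqref{ell} is satisfied and that
\begin{equation}\label{small}
\{\nu\}_*+\{A\}_*\leq c\,\min\{s,\,1-s,\,1/p,\,1/p'\}.
\end{equation}
Then for every $\dot f\in\dot B^{m-1+s}_p(\dO)$ and every $F$ with
$\rho^aF\in L_p(\Omega)$ the problem \eqref{DP} has exactly one solution
$u\in W^{m,a}_p(\Omega)$. Moreover, with $N$ independent of the data,
\begin{equation}\label{mainest}
\|u\|_{W^{m,a}_p(\Omega)}\leq N\Bigl(\sum_{|\alpha|\leq m-1}
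\|f_\alpha\|_{B^s_p(\dO)}+\|\rho^aF\|_{L_p(\Omega)}\Bigr).
\end{equation}
\end{theorem}

\subsection{The theorem of Maz'ya, Mitrea and Shaposhnikova as a consequence}

Theorem~1.1 of \cite{MMS} asserts the unique solvability of \eqref{DP}, with
$F=0$, under the condition
\begin{equation}\label{old}
\dist(\nu,{\rm VMO}(\dO))+\sum_{\alpha,\beta}
\dist(A_{\alpha\beta},{\rm VMO}(\Omega))
\leq c\,s(1-s)\Bigl(pp'+\frac1{s(1-s)}\Bigr)^{-1},
\end{equation}
the distances being taken in BMO. By the triangle inequality, the left side
of \eqref{small} is at most twice that of \eqref{old}. The right side of
\eqref{old} is at most $c\,s\,(1-s)\,(1/p)\,(1/p')$, and this product of four
factors does not exceed the smallest of them. Hence Theorem~\ref{main}
contains that result. In particular, \eqref{DP} is well-posed for all $p$ and
$s$ when $A$ and $\nu$ belong to VMO. For fixed $p$, the bound in \eqref{old}
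vanishes quadratically as $s\to0$ or $s\to1$, while the bound in
\eqref{small} vanishes linearly.

\subsection{A short account of related work}

The proof in \cite{MMS} starts from pointwise bounds for the Green matrix of
a half-space and from weighted commutator estimates. It then passes to graph
domains by a special flattening map, and to bounded domains by patching. A
trace theory for Whitney arrays is developed separately.

A second approach goes through the maximal function methods of Caffarelli and
Peral \cite{CP}, Byun and Wang \cite{BW} and others. For higher order systems
in Reifenberg flat domains, Dong and Kim \cite{DK1,DK2} and Choi and Kim
\cite{CK} obtained $L_p$ estimates, including estimates with general
Muckenhoupt weights. These weighted results concern zero boundary data and
operators with a large spectral parameter. Their smallness threshold is not
an explicit function of $p$ and the weight, so they do not give \eqref{old}.

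The closest work on the quantitative side is that of Balci, Diening, Giova
and Passarelli di Napoli \cite{BDGP} and of Balci, Byun, Diening and Lee
\cite{BBDL}. For second order equations they found the threshold $c/(pp')$,
by means of the Fefferman--Stein inequality. In \cite{BBDL} the boundary is
required to have a Lipschitz constant of this size. For second order problems
with distance weights see also Shen \cite{Sh2} and Barton, Mayboroda and
Pacati \cite{BMP}.

\subsection{Remarks on the proof and the plan of the paper}

Suppose that $\{\nu\}_*+\{A\}_*<\delta$. The proof has three steps.
\begin{enumerate}
\item On passing from a ball to a smaller concentric one, the mean
oscillation of $\nabla^mu$ is halved, up to an error $C\delta\fint|\nabla^mu|$.
This holds for interior and boundary balls alike.
\item A function with this property is locally integrable to a power $P$ of
order $1/\delta$.
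\item Because of this, the interaction between two dyadic layers
$\{\rho\sim2^{-j}\}$ decays geometrically. The weight $\rho^a$ can then be
inserted whenever $1/P<\min\{s,1-s,1/p,1/p'\}$.
\end{enumerate}
The main point is that the error in the first step is linear in $\delta$. To
obtain this we subtract from $u$ a function that vanishes on $\dO$ and whose
$m$-th gradient is constant up to $O(\delta)$ in the mean. What remains needs
only a qualitative compactness argument. The function to be subtracted is
supplied by the same extension operator that removes the boundary data.

The individual techniques are known. Decay of mean oscillations goes back to
Campanato \cite{Ca}, and the use of compactness follows \cite{AL,BW}. The
second step is a variant of the lemma of Gurov and Reshetnyak \cite{GR} (see
also \cite{Iw,Bo}), proved here by the exit time covering of Acerbi and
Mingione \cite{AM}. That reverse H\"older inequalities imply weighted bounds
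is a principle due to Shen \cite{Sh1} and Auscher and Martell \cite{AuM}; we
prove the case we need directly, using dyadic layers as in
\cite[\S3.2]{MMS}. The extension operator is of Whitney type, with
polynomials chosen by matching mean values as in Jones \cite{Jo}; compare
\cite{JW,MMS,Ba}.

No result of \cite{MMS} is used. Apart from textbook facts on Sobolev spaces,
Whitney cubes and the maximal function, we quote only the John--Nirenberg
inequality and the classical estimate \eqref{classical} for constant
coefficients. Section~2 deals with boundary values. Section~3 contains the
first step above, and Section~4 the other two. Theorem~\ref{main} is proved
in Section~5.

\section{Boundary values and extensions}

\subsection{Conventions}

We call a constant {\it structural} if it depends only on $n,m,l,M,\kappa$.
The letter $C$, as well as the relation $\sim$, refers to structural
constants. The letter $N$ denotes constants that may also depend on $\Omega$,
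on the exponents involved, and on the numbers $\delta,r_0$ introduced next.

Fix $\delta\in(0,1)$ with $\{\nu\}_*+\{A\}_*<\delta$. Let $K$ be a structural
constant, large enough to accommodate the dilations of balls made below.
Choose $r_0<\operatorname{diam}\Omega$ so small that two things hold for
balls of radius $\leq Kr_0$. First, the double means in \eqref{star} are at
most $\delta$. Second, if such a ball meets $\dO$, then inside it $\Omega$
is, in suitable coordinates, the region above a graph with Lipschitz constant
$\leq M+1$. For $X\in\overline\Omega$, $Z\in\dO$ and $0<t\leq r\leq Kr_0$ we
then have
\begin{gather}
|\Omega(X,r)|\sim r^n,\qquad|B(Z,r)\setminus\Omega|\sim r^n,\qquad
\sigma(\Delta(Z,r))\sim r^{n-1},\notag\\
|\{Y\in\Omega(Z,r):\rho(Y)\leq t\}|\leq C\,t\,r^{n-1}.\label{strip}
\end{gather}
We abbreviate
\[
[g]_{X,r}:=\Bigl(\fint_{\Omega(X,r)}|g|^2\Bigr)^{1/2},\qquad
\osc(g;X,r):=\inf_{\xi={\rm const}}[g-\xi]_{X,r}.
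\]
The infimum is attained at the mean value of $g$. By the John--Nirenberg
inequality \cite{JN}, if the $L_1$ mean oscillation of a function is at most
$\delta$ on all balls contained in $2B$, then its $L_2$ mean oscillation on
$B$ is at most $C\delta$. Applying this to $A$ (near $\dO$, after reflecting
$A$ vertically across the graph) gives
\begin{equation}\label{JN}
\osc(A;X,r)\leq C\delta,\qquad X\in\overline\Omega,\quad r\leq r_0.
\end{equation}

\subsection{Functions with vanishing Dirichlet data}

For $e\in\RR^n$ put $e^{(k)}:=(e^\alpha)_{|\alpha|=k}$, and let $\iota_j$ be
the $j$-th unit multi-index. The following remark will be used twice.

\begin{lemma}\label{alg}
Let $|e|=1$ and $k\geq1$. If an array $\xi=(\xi_\alpha)_{|\alpha|=k}$
satisfies $|e_i\xi_{\gamma+\iota_j}-e_j\xi_{\gamma+\iota_i}|\leq\varepsilon$
for all $i,j$ and $|\gamma|=k-1$, then
\[
|\xi-b\,e^{(k)}|\leq C\varepsilon,\qquad\text{where }\
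b:=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,e^\alpha\xi_\alpha .
\]
\end{lemma}

\begin{proof}
View $\xi$ as a symmetric $k$-linear form on $\RR^n$, so that
$b=\xi(e,\dots,e)$. Let $\tau\perp e$. Multiplying the expression in the
hypothesis by $e_i\tau_j$ and summing, we find that
$|\xi(\tau,\cdot,\dots,\cdot)|\leq C\varepsilon|\tau|$. Now split each
argument of $\xi$ into parts parallel and orthogonal to $e$.
\end{proof}

Denote by $\Wo^{m,a}_p$ the space of all $w\in W^m_1(\RR^n)$ that vanish
outside $\Omega$ and satisfy $\rho^a\nabla^mw\in L_p(\Omega)$. We write
$\Wo^m_2:=\Wo^{m,0}_2$.

\begin{lemma}\label{zero}
{\rm(i)} If $u\in W^{m,a}_p(\Omega)$ and $\partial^ku/\partial\nu^k=0$ for
$0\leq k\leq m-1$, then the extension of $u$ by zero belongs to
$\Wo^{m,a}_p$.

{\rm(ii)} Every $w\in\Wo^{m,a}_p$ satisfies
\begin{equation}\label{hardy}
\sum_{k\leq m}\|\rho^{a-m+k}\nabla^kw\|_{L_p(\Omega)}
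\leq N\|\rho^a\nabla^mw\|_{L_p(\Omega)}
\end{equation}
and is a limit in $W^{m,a}_p(\Omega)$ of functions from $C_0^\infty(\Omega)$.
\end{lemma}

\begin{proof}
(i) It suffices to show that $\Tr\nabla^ku=0$ for $k\leq m-1$. For $k=0$ this
is assumed. Let $1\leq k\leq m-1$, suppose that it holds for $k-1$, and take
$v=\partial^\gamma u$ with $|\gamma|=k-1$. Then $v\in W^2_1(\Omega)$ and
$\Tr v=0$. For $\psi\in C_0^\infty(\RR^n)$, two integrations by parts give
\[
\int_{\dO}\psi\,\nu_i\Tr\partial_jv\,d\sigma
=\int_\Omega(\psi\,\partial_i\partial_jv-v\,\partial_i\partial_j\psi)\,dX.
\]
The right side is symmetric in $i,j$, so
$\nu_i\Tr\partial_jv=\nu_j\Tr\partial_iv$ a.e. By Lemma~\ref{alg} with
$\varepsilon=0$, we get
$\Tr\nabla^ku=(\partial^ku/\partial\nu^k)\,\nu^{(k)}=0$.

(ii) Let $v\in W^1_1(\RR^n)$ vanish outside $\Omega$, and let $b<1-1/p$. We
claim that $\|\rho^{b-1}v\|_{L_p(\Omega)}\leq N\|\rho^b\nabla
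v\|_{L_p(\Omega)}$. In a boundary chart, $\rho$ is comparable to the height
above the graph, and on almost every vertical line $v$ is absolutely
continuous and vanishes at the graph. The one-dimensional Hardy inequality
thus bounds the norm of $\rho^{b-1}v$ over a strip $\{\rho<t\}$, for a small
fixed $t$. To bound the rest, apply the Friedrichs inequality to $\zeta v$,
where $\zeta\in C_0^\infty(\Omega)$ equals $1$ on $\{\rho\geq t\}$. This
proves the claim, and taking $b=a,a-1,\dots,a-m+1$ gives \eqref{hardy}.

Next choose $\zeta_j\in C_0^\infty(\Omega)$ with $\zeta_j=1$ on
$\{\rho>1/j\}$ and $|\nabla^k\zeta_j|\leq C\rho^{-k}$ for $k\leq m$. By
\eqref{hardy} and dominated convergence, $\zeta_jw\to w$ in
$W^{m,a}_p(\Omega)$. It remains to mollify $\zeta_jw$.
\end{proof}

\subsection{An extension operator}

Take a Whitney decomposition of $\Omega$ into cubes $Q$ of side
$\ell_Q\leq\dist(Q,\dO)\leq C\ell_Q$, with the usual partition of unity
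$\{\chi_Q\}$, $|\nabla^k\chi_Q|\leq C\ell_Q^{-k}$ (see
\cite[Chapter~VI]{St}). Call $Q'$ a neighbor of $Q$ if the support of
$\chi_{Q'}$ meets $Q$. A cube has at most $C$ neighbors, itself included, and
they have comparable sides. Let $Z_Q$ be a point of $\dO$ nearest to $Q$, and
put $\Delta_Q:=\Delta(Z_Q,\ell_Q)$.

Given $V\in C^\infty(\RR^n)$, let $P_Q$ be the polynomial of degree $\leq
m-1$ such that
\begin{equation}\label{PQ}
\int_{\Delta_Q}\partial^\alpha(V-P_Q)\,d\sigma=0,\qquad|\alpha|\leq m-1.
\end{equation}
These equations form a triangular system, which determines the coefficients
of $P_Q$ in order of decreasing degree. We define
\[
\EE V:=\sum_Q\chi_QP_Q .
\]
This function depends linearly on the array $(\partial^\alpha
V|_{\dO})_{|\alpha|\leq m-1}$, and on nothing else.

Call $Q$ small if $\ell_Q\leq r_0$; all but finitely many cubes are small.
For small $Q$ choose a set $\Gamma_Q\subset\Delta(Z_Q,C\ell_Q)$ that is the
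graph over an $(n-1)$-dimensional ball and contains $\Delta_{Q'}$ for every
neighbor $Q'$. The Poincar\'e inequality holds on $\Gamma_Q$ with constant
$C\ell_Q$. Put
\[
\omega_Q:=\fint_{\Gamma_Q}\fint_{\Gamma_Q}
|\nabla^{m-1}V(Y)-\nabla^{m-1}V(Z)|\,d\sigma_Yd\sigma_Z .
\]

\begin{lemma}\label{whit}
On every small cube $Q$,
\begin{equation}\label{whit1}
|\nabla^k(\EE V-P_Q)|\leq C\ell_Q^{m-1-k}\omega_Q,\qquad0\leq k\leq m.
\end{equation}
Furthermore, $V-\EE V$, extended by zero outside $\Omega$, belongs to
$W^m_\infty(\RR^n)$.
\end{lemma}

\begin{proof}
Let $Q'$ be a neighbor of $Q$. By \eqref{PQ}, the derivatives of $V-P_{Q'}$
of order $\leq m-1$ have mean zero on $\Delta_{Q'}$, and
$\sigma(\Delta_{Q'})\sim\sigma(\Gamma_Q)$. Since $\nabla^{m-1}P_{Q'}$ is
constant, the case $k=m-1$ of
\[
\fint_{\Gamma_Q}|\nabla^k(V-P_{Q'})|\,d\sigma\leq C\ell_Q^{m-1-k}\omega_Q,
\qquad0\leq k\leq m-1,
\]
follows. The other cases follow from it by the Poincar\'e inequality. Hence,
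with a larger $C$, there is a point $Y\in\Gamma_Q$ at which these bounds hold
pointwise, for all $k$ and all neighbors $Q'$. Taylor's formula at $Y$ now
gives, on $Q$ and for $k\leq m$,
\[
|\nabla^k(P_{Q'}-P_Q)|\leq C\ell_Q^{m-1-k}\omega_Q,\qquad
|\nabla^k(V-P_{Q'})|\leq C_V\ell_Q^{m-k}.
\]
Here $C_V$ depends on $V$, and we used that $\omega_Q\leq C_V\ell_Q$. Apply
Leibniz's rule to
\[
\EE V-P_Q=\sum_{Q'}\chi_{Q'}(P_{Q'}-P_Q),\qquad
V-\EE V=\sum_{Q'}\chi_{Q'}(V-P_{Q'}).
\]
The first identity gives \eqref{whit1}. The second gives $|\nabla^k(V-\EE
V)|\leq C_V\rho^{m-k}$ for $k\leq m$, which implies the last assertion.
\end{proof}

\begin{proposition}\label{ext}
The map $\EE$ extends to a bounded operator from $\dot B^{m-1+s}_p(\dO)$ to
$W^{m,a}_p(\Omega)$, and $\Tr\partial^\alpha\EE\dot f=f_\alpha$ for
$|\alpha|\leq m-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{whit}, $\EE V$ and $V$ have the same traces. As the traces are
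continuous on $W^m_1(\Omega)$, we only need to estimate $\EE V$ for $V\in
C_0^\infty(\RR^n)$. Put $g:=\sum_{k<m}|\nabla^kV|$. Solving \eqref{PQ} shows
that all derivatives of $P_Q$ are bounded by $N\fint_{\Delta_Q}g\,d\sigma$ on
the support of $\chi_Q$. So the finitely many cubes that are not small
contribute at most $N\|g\|_{L_p(\dO)}$ to the norm of $\EE V$. For small $Q$,
\eqref{whit1} and H\"older's inequality give
\begin{align*}
\int_Q\rho^{ap}|\nabla^k\EE V|^p
&\leq N\ell_Q^{\,p(1-s)}\int_{\Gamma_Q}g^p\,d\sigma\qquad(k<m),\\
\int_Q\rho^{ap}|\nabla^m\EE V|^p
&\leq N\ell_Q^{-(n-1+sp)}\int_{\Gamma_Q}\int_{\Gamma_Q}
|\nabla^{m-1}V(Y)-\nabla^{m-1}V(Z)|^p\,d\sigma_Yd\sigma_Z .
\end{align*}
A given point lies in $\Gamma_Q$ for at most $C$ cubes of each size, and
$Y,Z\in\Gamma_Q$ forces $|Y-Z|\leq C\ell_Q$. Summing over $Q$, we therefore
meet two convergent geometric series. They produce $N\|g\|^p_{L_p(\dO)}$ and
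$N\|\nabla^{m-1}V\|^p_{B^s_p(\dO)}$, respectively.
\end{proof}

\subsection{A substitute for the function $X_n^m$}

In a half-space, $X_n^m/m!$ has zero Dirichlet data and a constant $m$-th
gradient. The operator $\EE$ provides its counterpart in $\Omega$.

\begin{proposition}\label{model}
Let $Z\in\dO$ and $r\leq r_0$. There are a unit vector $e$ and a scalar
function $h_0\in W^m_\infty(\RR^n)$, vanishing outside $\Omega$, such that
\[
\fint_{\Delta(Z,r)}|\nu-e|\,d\sigma\leq\delta,\qquad
[\nabla^mh_0-e^{(m)}]_{Z,r}\leq C\delta .
\]
\end{proposition}

\begin{proof}
By the choice of $r_0$, the first inequality holds with $e=\nu(Y)$ for a
suitable $Y\in\Delta(Z,r)$. Let $V(X):=(e\cdot X)^m/m!$ and $h_0:=V-\EE V$,
extended by zero. Then $\nabla^mV=e^{(m)}$ and $\nabla^{m-1}V=(e\cdot
X)\,e^{(m-1)}$. The tangential gradient of $e\cdot X$ is $e-(e\cdot\nu)\nu$,
whose length is at most $|\nu-e|$. A cube $Q$ that meets $\Omega(Z,r)$ is
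small, and on it \eqref{whit1} and the Poincar\'e inequality give
\[
|\nabla^mh_0-e^{(m)}|=|\nabla^m\EE V|\leq C\,\frac{\omega_Q}{\ell_Q}
\leq C\fint_{\Gamma_Q}|\nu-e|\,d\sigma
\leq C\delta\log\Bigl(2+\frac r{\ell_Q}\Bigr).
\]
For the last step, note that the mean values of $\nu$ over consecutive sets
$\Delta(Z_Q,2^j\ell_Q)$ differ by at most $C\delta$, and that one of these
sets, of radius $\leq Cr$, contains $\Delta(Z,r)$. Finally,
$[\log(2+r/\rho)]_{Z,r}\leq C$ by \eqref{strip}.
\end{proof}

\section{Mean oscillation of the gradient of order $m$}

\subsection{Statement of the estimate}

\begin{theorem}\label{decay}
There are structural constants $\theta\in(0,1)$ and $\delta_0>0$ with the
following property. Let $\delta\leq\delta_0$, and let $u\in\Wo^m_2$ satisfy
\eqref{weak} with $F\in L_2(\Omega)$. Then for all $X\in\overline\Omega$ and
$r\leq r_0$,
\begin{equation}\label{step}
\osc(\nabla^mu;X,\theta r)\leq\tfrac12\osc(\nabla^mu;X,r)
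+C\delta\fint_{\Omega(X,r)}|\nabla^mu|+C[F]_{X,r}.
\end{equation}
\end{theorem}

We first prove a cruder estimate, in which no rate in $\delta$ is claimed.

\subsection{A compactness lemma}

We need the classical local regularity of solutions for constant
coefficients (\cite{Ni}; see also \cite{ADN}), in the following form. Let
$B_t:=B(0,t)$, and let $H$ be $\RR^n$ or an open half-space. Suppose that
$A_\infty$ is constant and satisfies \eqref{ell} in $\RR^n$. If $v\in
W^m_2(B_1)$ vanishes outside $H$ and solves the homogeneous system with
coefficients $A_\infty$ in $H\cap B_1$, then
\begin{equation}\label{classical}
\sup_{H\cap B_{1/2}}|\nabla^{m+1}v|\leq C\|v\|_{W^m_2(B_1)}.
\end{equation}
The constant does not depend on the position of $H$, as one sees by covering
$H\cap B_{1/2}$ with interior balls and boundary half-balls of fixed sizes.

\begin{lemma}\label{compact}
For each $\varepsilon>0$ there are $\vartheta\in(0,1/2)$, $\delta_0>0$ and
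$C_\varepsilon$, depending only on $\varepsilon$ and $n,m,l,M,\kappa$, for
which the following is true. Let $\delta\leq\delta_0$, $X\in\overline\Omega$
and $r\leq r_0$. Suppose that $v\in W^m_2(B(X,r))$ vanishes in
$B(X,r)\setminus\Omega$ and that $\LL(v,\varphi)=\int\langle
G,\nabla^m\varphi\rangle$ for all $\varphi\in C_0^\infty(\Omega(X,r))$. Then
\begin{equation}\label{crude}
\osc(\nabla^mv;X,\vartheta r)\leq\varepsilon\sum_{k\leq m}r^{k-m}
[\nabla^kv]_{X,r}+C_\varepsilon[G]_{X,r}.
\end{equation}
\end{lemma}

\begin{proof}
We shall fix $\vartheta=\vartheta(\varepsilon)$ at the end of the proof. If
no $\delta_0$ and $C_\varepsilon$ work for it, there are counterexamples
$\Omega_j,A_j,v_j,G_j$ with $\delta_j\to0$ and $C_\varepsilon=j$. We may
assume that $X=0$, $r=1$ and $\sum_k[\nabla^kv_j]_{0,1}=1$. The left side of
\eqref{crude} is then bounded, so $G_j\to0$ in the $L_2$ norm, and
\begin{equation}\label{contra}
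\osc(\nabla^mv_j;0,\vartheta)>\varepsilon .
\end{equation}

{\it Passage to the limit.} We pass to subsequences freely. Either
$B_1\subset\Omega_j$ for all $j$, or all the $\partial\Omega_j$ meet $B_1$.
In the latter case $\Omega_j\cap B_1$ is the part of $B_1$ above the graph of
a function $\phi_j$, in coordinate systems that converge. The $\phi_j$ are
uniformly bounded and Lipschitz on the unit ball of $\RR^{n-1}$. The mean
oscillation of $\nabla\phi_j=-(\nu_1,\dots,\nu_{n-1})/\nu_n$ there is at most
$C\delta_j$, so the $\phi_j$ converge uniformly to an affine function. In
both cases we get $H$ as above, with $0\in\overline H$, such that each
compact subset of $B_1\cap H$ eventually lies in $\Omega_j$, and each compact
subset of $B_1\setminus\overline H$ eventually lies outside $\Omega_j$.

Extend $A_j$ from $\Omega_j\cap B_1$ to $B_1$ by its mean value. Then $A_j$
converges, boundedly and a.e., to a constant $A_\infty$. Write $\LL_j$ and
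$\LL_\infty$ for the corresponding forms on $B_1$. The coercivity in
\eqref{ell} passes to $\LL_\infty$ on $C_0^\infty(H\cap B_1)$, and then, by
dilation and translation, to $C_0^\infty(\RR^n)$. Also $v_j\to v$ weakly in
$W^m_2(B_1)$ and strongly in $W^{m-1}_2(B_1)$. The limit $v$ vanishes outside
$H$, and $\LL_\infty(v,\varphi)=0$ for $\varphi\in C_0^\infty(H\cap B_1)$.

{\it Strong convergence.} Take a real $\zeta\in C_0^\infty(B_1)$ equal to $1$
on $B_{1/2}$. By Lemma~\ref{zero}(ii), $\zeta^2v_j$ is an admissible test
function for the equation of $v_j$. Likewise $\zeta^2v$ is admissible for
that of $v$. Hence
\[
\LL_j(v_j,\zeta^2v_j)\to0=\LL_\infty(v,\zeta^2v).
\]
In the difference $\LL_j(\zeta v_j,\zeta v_j)-\LL_j(v_j,\zeta^2v_j)$ the
terms with two derivatives of $v_j$ of order $m$ cancel. Every other term has
a strongly convergent factor. It follows that $\LL_j(\zeta v_j,\zeta
v_j)\to\LL_\infty(\zeta v,\zeta v)$. So for each $\psi\in C_0^\infty(H\cap
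B_1)$, \eqref{ell} gives
\[
\kappa\limsup_{j\to\infty}\|\nabla^m(\zeta v_j-\psi)\|_{L_2}^2
\leq\Re\,\LL_\infty(\zeta v-\psi,\zeta v-\psi)
\leq C\|\nabla^m(\zeta v-\psi)\|_{L_2}^2 .
\]
Letting $\psi\to\zeta v$ in $W^m_2$, we conclude that
$\nabla^mv_j\to\nabla^mv$ in $L_2(B_{1/2})$.

The left side of \eqref{contra} therefore converges to the $L_2$ mean
oscillation of $\nabla^mv$ over the convex set $H\cap B_\vartheta$. By
\eqref{classical} this is at most $C\vartheta$, with $C$ structural. Choosing
$\vartheta$ with $C\vartheta<\varepsilon$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{decay}}

Let $\xi$ be the mean value of $\nabla^mu$ over $\Omega(X,r)$, and put
$\omega:=\osc(\nabla^mu;X,r)$. We first construct a constant array $\xi'$ and
a function $h\in W^m_2(B(X,r/4))$, vanishing in $B(X,r/4)\setminus\Omega$,
such that
\begin{gather}
|\xi'|\leq C|\xi|,\qquad[\nabla^mh-\xi']_{X,r/4}\leq C\delta|\xi|,
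\label{h1}\\
\sum_{k\leq m}r^{k-m}[\nabla^k(u-h)]_{X,r/4}\leq C(\omega+\delta|\xi|).
\label{h2}
\end{gather}

If $B(X,r/4)\subset\Omega$, take $\xi':=\xi$. Let $h$ be the polynomial with
$\nabla^mh=\xi$ for which $\nabla^k(u-h)$ has mean zero on this ball for all
$k<m$. Then \eqref{h2} is the Poincar\'e inequality.

Otherwise there is $Z\in\dO$ with $B(X,r/4)\subset B(Z,r/2)\subset B(X,r)$.
Let $e$ and $h_0$ be given by Proposition~\ref{model} for the ball
$B(Z,r/2)$. Choose $\psi\in C_0^\infty(B(Z,r/2))$ with $0\leq\psi\leq1$,
$\psi=1$ on $B(Z,r/4)$ and $|\nabla\psi|\leq C/r$. For $|\gamma|=m-1$ the
function $\partial^\gamma u$ has zero trace, whence
\[
\int_\Omega\bigl(\partial_j\partial^\gamma u\;\partial_i\psi
-\partial_i\partial^\gamma u\;\partial_j\psi\bigr)\,dX=0 .
\]
Replacing $\nabla^mu$ by $\xi$ changes this integral by at most $C\omega
r^{n-1}$. On the other hand,
\[
\int_\Omega\partial_i\psi\,dX=\int_{\dO}\psi\,\nu_i\,d\sigma
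=e_i\int_{\dO}\psi\,d\sigma+O(\delta r^{n-1}),
\qquad\int_{\dO}\psi\,d\sigma\sim r^{n-1}.
\]
Thus $|e_i\xi_{\gamma+\iota_j}-e_j\xi_{\gamma+\iota_i}|\leq
C(\omega+\delta|\xi|)$. Lemma~\ref{alg} yields $b\in\CC^l$ with $|b|\leq
C|\xi|$ and $|\xi-b\,e^{(m)}|\leq C(\omega+\delta|\xi|)$. Put
$\xi':=b\,e^{(m)}$ and $h:=b\,h_0$. Then \eqref{h1} holds, and
$[\nabla^m(u-h)]_{Z,r/2}\leq C(\omega+\delta|\xi|)$. Since $u-h$ and its
derivatives vanish on a fixed proportion of $B(Z,r/2)$, the Poincar\'e
inequality on that ball gives \eqref{h2}.

Now let $\bar A$ be the mean value of $A$ over $\Omega(X,r/4)$. A constant
array integrates to zero against $\nabla^m\varphi$. Hence $v:=u-h$ satisfies
the hypotheses of Lemma~\ref{compact} in $B(X,r/4)$, with
\[
G:=F-A(\nabla^mh-\xi')-(A-\bar A)\xi'.
\]
By \eqref{JN} and \eqref{h1}, $[G]_{X,r/4}\leq C[F]_{X,r}+C\delta|\xi|$. With
$\theta:=\vartheta/4$, we obtain from \eqref{crude}, \eqref{h1} and
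\eqref{h2} that
\begin{align*}
\osc(\nabla^mu;X,\theta r)
&\leq\osc(\nabla^mv;X,\theta r)+[\nabla^mh-\xi']_{X,\theta r}\\
&\leq C\varepsilon\,\omega+C'_\varepsilon\bigl(\delta|\xi|+[F]_{X,r}\bigr).
\end{align*}
Here $C$ does not depend on $\varepsilon$. The choice $\varepsilon=1/(2C)$
proves \eqref{step}.\qed

\section{The solution operator on weighted Lebesgue spaces}

By the Lax--Milgram lemma, for each $F\in L_2(\Omega)$ there is a unique
$u\in\Wo^m_2$ satisfying \eqref{weak}. Put $TF:=\nabla^mu$; the operator $T$
is bounded on $L_2(\Omega)$. Its adjoint $T^*$ is the corresponding operator
for the adjoint coefficients $A^*$. Indeed, if $v\in\Wo^m_2$ solves the
problem for $A^*$ with datum $G$, then
\[
\int_\Omega\langle\nabla^mu,G\rangle=\LL(u,v)
=\int_\Omega\langle F,\nabla^mv\rangle .
\]
Since $A^*$ satisfies the same hypotheses as $A$, everything proved below for
$T$ holds for $T^*$ as well.

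\subsection{Local estimates with exponent of order $1/\delta$}

\begin{proposition}\label{local}
There is a structural constant $c_1\in(0,\delta_0]$ such that, if
$2<q<\infty$ and $q\delta\leq c_1$, then for all $F\in L_2(\Omega)$,
$X\in\overline\Omega$ and $r\leq r_0/2$,
\begin{equation}\label{Lq}
\Bigl(\fint_{\Omega(X,r)}|TF|^q\Bigr)^{1/q}
\leq N[TF]_{X,2r}+N\Bigl(\fint_{\Omega(X,2r)}|F|^q\Bigr)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
Rescale so that $r=1$. Put $g:=|TF|$ and $\mu(Y,t):=\fint_{\Omega(Y,t)}g$. We
may assume that $[g]_{X,2}>0$. Note that $\osc(g;Y,t)\leq\osc(TF;Y,t)$, and
that $\osc(TF;Y,t)\leq C\osc(TF;Y,t')$ when $\theta t'\leq t\leq t'$.
Iterating \eqref{step} over the radii $\tau,\theta\tau,\theta^2\tau,\dots$,
we therefore get
\begin{equation}\label{iter}
\osc(g;Y,t)\leq C[g]_{Y,\tau}+C\sup_{t\leq t'\leq\tau}
\bigl(\delta\mu(Y,t')+[F]_{Y,t'}\bigr),\qquad0<t\leq\tau\leq1.
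\end{equation}

For $k\geq0$ introduce radii and levels
\[
R_k:=1+\frac1{k+1},\qquad\tau_k:=R_k-R_{k+1},\qquad
\lambda_k:=\Bigl(\frac{q+1}{q-1}\Bigr)^k\lambda_0 .
\]
The $\lambda_k$ grow geometrically and the $\tau_k$ decay only like $k^{-2}$.
So we can take $\lambda_0:=N[g]_{X,2}$, with $N$ so large that for all $k$
\begin{equation}\label{start}
[g]_{Y,t}\leq\delta\lambda_k\quad\text{whenever }Y\in\Omega(X,R_{k+1})
\text{ and }\tau_k/5\leq t\leq\tau_k .
\end{equation}
Let $\Psi$ be the Hardy--Littlewood maximal function of
$|F|^2\one_{\Omega(X,2)}$, and set
\[
S_k:=\{Y\in\Omega(X,R_k):g(Y)>\lambda_k\},\qquad
E_k:=\{\Psi>\delta^2\lambda_k^2\}.
\]
We claim that, if $c_1$ is small,
\begin{equation}\label{level}
|S_{k+1}|\leq\tfrac1{18}|S_k|+|E_k|.
\end{equation}

Put $\lambda:=(\lambda_k+\lambda_{k+1})/2$, so that
$\lambda_k=\lambda-\lambda/q$ and $\lambda_{k+1}=\lambda+\lambda/q$. Let
$Y\in S_{k+1}\setminus E_k$ be a Lebesgue point of $g$. The continuous
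function $t\mapsto\mu(Y,t)$ exceeds $\lambda$ for small $t$. By
\eqref{start}, it is less than $\lambda$ on $[\tau_k/5,\tau_k]$. Hence there
is $t_Y<\tau_k/5$ with
\[
\mu(Y,t_Y)=\lambda,\qquad\mu(Y,t)\leq\lambda\quad\text{for }t_Y\leq
t\leq\tau_k .
\]
By \eqref{iter} with $\tau=\tau_k$, we have $\osc(g;Y,t)\leq C\delta\lambda$
for $t=t_Y$ and for $t=5t_Y$. Chebyshev's inequality on these two balls gives
\[
|\Omega(Y,5t_Y)\cap\{g>\lambda_{k+1}\}|+|\Omega(Y,t_Y)\cap\{g\leq\lambda_k\}|
\leq C(q\delta)^2|\Omega(Y,t_Y)|.
\]
Suppose that $Cc_1^2\leq1/36$. Since $B(Y,t_Y)\subset B(X,R_k)$, the bound on
the second term shows that at least half of $\Omega(Y,t_Y)$ lies in $S_k$.
The bound on the first term then gives
\[
|B(Y,5t_Y)\cap S_{k+1}|\leq\tfrac1{18}|B(Y,t_Y)\cap S_k|.
\]
By Vitali's lemma there is a disjoint family of balls $B(Y,t_Y)$ whose
fivefold dilates cover almost all of $S_{k+1}\setminus E_k$. Summing over
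this family proves \eqref{level}.

For $q\geq2$ we have $(\lambda_{k+1}/\lambda_k)^q\leq9$. So \eqref{level}
implies
\[
\lambda_{k+1}^q|S_{k+1}|\leq\tfrac12\lambda_k^q|S_k|+9\lambda_k^q|E_k|.
\]
Sum over finitely many $k$, absorb the first term on the right, and let the
number of terms tend to infinity. The result is
\[
\sum_k\lambda_k^q|S_k|\leq2\lambda_0^q|S_0|+18\sum_k\lambda_k^q|E_k|
\leq N\lambda_0^q+N\int_{\RR^n}\Psi^{q/2}.
\]
Up to the term $N\lambda_0^q$ and a constant factor, the left side bounds
$\int_{\Omega(X,1)}g^q$. As $q/2>1$, the maximal theorem finishes the proof.
\end{proof}

\begin{corollary}\label{RH}
Let $P>2$ and $P\delta\leq c_1$.

{\rm(i)} If $P'\leq q\leq P$, then $\|TF\|_{L_q(\Omega)}\leq
N\|F\|_{L_q(\Omega)}$ for all bounded $F$.

{\rm(ii)} If $X\in\overline\Omega$, $r\leq r_0/4$, and $F\in L_2(\Omega)$
vanishes in $\Omega(X,4r)$, then
\begin{equation}\label{RH1}
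\Bigl(\fint_{\Omega(X,r)}|TF|^P\Bigr)^{1/P}\leq N\fint_{\Omega(X,2r)}|TF|.
\end{equation}
\end{corollary}

\begin{proof}
(i) For $q>2$, cover $\Omega$ by finitely many balls and combine \eqref{Lq}
with the $L_2$ bound. For $q<2$, apply this to $T^*$ and use duality.

(ii) Rescale so that $r=1$, and let $\Phi(t):=\|TF\|_{L_P(\Omega(X,t))}$. By
\eqref{Lq}, $\Phi(2)<\infty$. Given $1\leq t<t'\leq2$, cover $\Omega(X,t)$ by
at most $C(t'-t)^{-n}$ balls of radius $(t'-t)/2$ centered in it, and apply
\eqref{Lq} to each. Then interpolate $L_2$ between $L_1$ and $L_P$, and use
Young's inequality. For some $d=d(n,P)>0$ this gives
\[
\Phi(t)\leq N(t'-t)^{-n/2}\|TF\|_{L_2(\Omega(X,t'))}
\leq\tfrac12\Phi(t')+N(t'-t)^{-d}\|TF\|_{L_1(\Omega(X,2))}.
\]
Iterate along $t_i=2-\eta^i$, $i\geq0$, where $\eta<1$ is chosen with
$\eta^{-d}<2$.
\end{proof}

\subsection{Insertion of the weight}

\begin{proposition}\label{weighted}
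Suppose that $P\delta\leq c_1$ and $0<1/P<\min\{s,1-s,1/p,1/p'\}$. Then
\[
\|\rho^aTF\|_{L_p(\Omega)}\leq N\|\rho^aF\|_{L_p(\Omega)}
\qquad\text{for all }F\in C_0^\infty(\Omega).
\]
\end{proposition}

\begin{proof}
Let $D:=\operatorname{diam}\Omega$. For $j\geq0$, let $\one_j$ be the
indicator function of the layer
\[
\Lambda_j:=\{X\in\Omega:2^{-j-1}D<\rho(X)\leq2^{-j}D\}.
\]
We claim that for $P'\leq q\leq P$ and $j\geq k$,
\begin{equation}\label{layers}
\|\one_jT\one_k\|_{L_q\to L_q}\leq N2^{-(j-k)(1/q-1/P)}.
\end{equation}
Put $r:=2^{-k}r_0/8$. If $2^{-j}D\geq r/2$, then $j-k\leq N$ and
\eqref{layers} follows from Corollary~\ref{RH}(i). Otherwise take a maximal
$r/2$-separated set $\{Z_i\}\subset\dO$. The balls $B(Z_i,r)$ cover
$\Lambda_j$, and their doubles have bounded overlap. A bounded function $F$
that is zero outside $\Lambda_k$ vanishes in each $\Omega(Z_i,4r)$. By
\eqref{strip}, $|\Lambda_j\cap B(Z_i,r)|\leq N2^{k-j}r^n$. H\"older's
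inequality and \eqref{RH1} now give
\begin{align*}
\int_{\Lambda_j\cap B(Z_i,r)}|TF|^q
&\leq N2^{(k-j)(1-q/P)}\,r^n\Bigl(\fint_{\Omega(Z_i,r)}|TF|^P\Bigr)^{q/P}\\
&\leq N2^{(k-j)(1-q/P)}\int_{\Omega(Z_i,2r)}|TF|^q .
\end{align*}
Summing over $i$ and using Corollary~\ref{RH}(i) proves \eqref{layers}.

Both $p$ and $p'$ lie in $[P',P]$. Apply \eqref{layers} to $T$ with $q=p$
when $j\geq k$. When $j\leq k$, apply it to $T^*$ with $q=p'$ and take
adjoints. Since $\rho\sim2^{-j}D$ on $\Lambda_j$, and since $a+1/p=1-s$ and
$1/p'-a=s$, we obtain
\[
\|\rho^a\one_jT(\one_kF)\|_{L_p}\leq N\|\rho^a\one_kF\|_{L_p}\times
\begin{cases}
2^{-(j-k)(1-s-1/P)},&j\geq k,\\
2^{-(k-j)(s-1/P)},&j\leq k.
\end{cases}
\]
Both $1-s-1/P$ and $s-1/P$ are positive. Summing over $k$ and using Young's
inequality for convolutions on $\ell_p(\mathbb Z)$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

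\subsection{Existence and uniqueness}

Put
\[
c:=c_1/4,\qquad P:=2/\min\{s,1-s,1/p,1/p'\},\qquad\delta:=c_1/P.
\]
Then \eqref{small} implies $\{\nu\}_*+\{A\}_*\leq\delta/2<\delta$, and
Proposition~\ref{weighted} applies to $T$. It also applies to $T^*$ with
$(p,s,a)$ replaced by $(p',1-s,-a)$.

{\it Existence.} Let $\EE\dot f$ be the extension from
Proposition~\ref{ext}, and set $G:=F-A\nabla^m\EE\dot f$. Choose $G_j\in
C_0^\infty(\Omega)$ with $\rho^aG_j\to\rho^aG$ in $L_p(\Omega)$, and let
$w_j\in\Wo^m_2$ be the solution with $\nabla^mw_j=TG_j$. By
Proposition~\ref{weighted} and \eqref{hardy}, the $w_j$ belong to
$\Wo^{m,a}_p$ and converge in $W^{m,a}_p(\Omega)$ to a function $w$ of norm
at most $N\|\rho^aG\|_{L_p(\Omega)}$. This function satisfies \eqref{weak}
with $G$ in place of $F$, and $\Tr\partial^\alpha w=0$ for $|\alpha|\leq
m-1$. Hence $u:=\EE\dot f+w$ solves \eqref{DP} and obeys \eqref{mainest}.

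{\it Uniqueness.} Let $u\in W^{m,a}_p(\Omega)$ be the difference of two
solutions. By Lemma~\ref{zero}(i), $u\in\Wo^{m,a}_p$. Given an array $G\in
C_0^\infty(\Omega)$, let $v\in\Wo^m_2$ be the solution of the adjoint
problem, so that $\nabla^mv=T^*G$. Proposition~\ref{weighted} shows that
$v\in\Wo^{m,-a}_{p'}$. The form $\LL$ is continuous on
$W^{m,a}_p(\Omega)\times W^{m,-a}_{p'}(\Omega)$. By Lemma~\ref{zero}(ii), we
may therefore use $v$ as a test function in the equation for $u$, and $u$ in
the equation for $v$. This gives
\[
0=\LL(u,v)=\int_\Omega\langle\nabla^mu,G\rangle\,dX .
\]
As $G$ is arbitrary, $\nabla^mu=0$, and then $u=0$ by \eqref{hardy}.\qed

\subsection{Further comments}

The data space can also be defined through Taylor remainders, as in
\cite{JW} and \cite[\S7.1]{MMS}. This admits no further data. Indeed, by the
theorem of Jonsson and Wallin \cite{JW}, the space so defined is the trace
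space of $B^{m-1+s+1/p}_{p,p}(\RR^n)$, in which $C_0^\infty(\RR^n)$ is dense.
Its norm dominates the $B^s_p(\dO)$ norms of the components, so it is
contained in the closure used in \S1.1.

When $a=0$, condition \eqref{small} reads $\{\nu\}_*+\{A\}_*\leq
c\min\{1/p,1/p'\}$. The examples in \cite[\S4]{BBDL} show that the order
$1/p$ cannot be improved, even for one equation of second order. We make no
claim of optimality in $s$.

Finally, avoiding commutators matters for the dependence on $p$. In
\cite[\S3.2]{MMS}, the $L_p$ norm of the commutator of a singular integral
with a function $b$ is bounded by $Cpp'[b]_{\rm BMO}$. For general $b$ in
BMO, however, such norms can grow like $p^2$. For example, on the line, the
commutator of the Hilbert transform with $\log|x|$ maps $\one_{(0,1)}$ to a
function whose modulus is comparable to $\log^2|x|$ as $x\to0^-$. The proof
given here establishes the range \eqref{old} without relying on that bound.

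\end{document}
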